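# Near-Optimal Sequential Testing with Markovian Data in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential tests of hypotheses about long-run averages of an unknown finite Markov chain. The optimal number of samples is known to be asymptotically $\log(1/\alpha)/D$, where $D$ is a Kullback–Leibler projection onto the null. This projection is non-convex even for a single stationary mean, and it was left open whether an efficient test can approach the optimal rate. We give a polynomial-time test for the stationary mean that is optimal up to a factor $O(\log^2(1/D))$ and an additive polynomial term. The factor involves neither the number of states nor the mixing time, and the test needs no mixing information. For $k$ simultaneous constraints, with an arbitrarily small slack, the factor grows nearly linearly in $k$. Some growth is necessary: unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time test is within a factor $2^{(\log n)^{1-\varepsilon}}$ of optimal on all instances of size $n$. The main tool is an inequality that controls every local minimum of a penalized projection problem by the global optimum. It also gives efficient confidence sequences, and a global guarantee for worst-case expectations over relative entropy balls of Markov chains.

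## 1 Introduction

An MCMC run, a steady-state simulation and an on-policy evaluation all estimate the long-run average of a Markov chain. Deciding whether this average lies below a threshold is the Markovian version of testing a mean. With independent data, the optimal test solves a small convex program (Honda and Takemura, 2010; Shekhar and Agrawal, 2026). With Markovian data, Sethi et al. (2026) determined the optimal sample size, but their test minimizes a divergence over the null. They asked whether statistical optimality is compatible with efficient computation when the null is not convex.

We study this question for nulls that constrain stationary means. Let $\mathcal M$ be the set of transition matrices on $[m]=\{1,\dots,m\}$, $m\ge2$. Given rational functions $f_1,\dots,f_k:[m]\to[-1,1]$ and $\eta\ge0$, put

$$\mathcal P_\eta=\{P\in\mathcal M:\ \text{some stationary law }\mu\text{ of }P\text{ has }\mu f_i\le\eta\text{ for all }i\}.$$

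The null is $\mathcal P_0$, assumed non-empty. We observe one trajectory $X_0,X_1,\dots$. A test is a stopping time $\tau_\alpha$ at which the null is rejected. It is *$\alpha$-correct* if $\mathbb P_P[\tau_\alpha<\infty]\le\alpha$ for every $P\in\mathcal P_0$ and every initial state.

For an irreducible $Q$ with stationary law $\pi$, define

$$D_{\mathcal M}(Q,P)=\sum_x\pi_x\,\mathrm{KL}(Q_x,P_x),\qquad D_\eta(Q)=\inf_{P\in\mathcal P_\eta}D_{\mathcal M}(Q,P),$$

where $Q_x,P_x$ denote rows. Sethi et al. (2026) proved that every $\alpha$-correct, power-one test satisfies

$$\mathbb E_Q[\tau_\alpha]\ge\frac{\log(1/\alpha)}{D_0(Q)}-c(Q)\tag{1}$$

for ergodic $Q$, with $c(Q)$ independent of $\alpha$, and that the leading term is attainable.

The null is non-convex already for $k=1$. Take $f=(-1,-1,1)$. For $i=1,2$, let $P^i$ fix state $i$ and send the other states to state $3$. Both matrices are in the null, and their average is not. More generally, a null model can explain the data by turning a rarely visited region into a trap, and there may be exponentially many regions to consider. This leads to two questions.

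1. How close to (1) can a polynomial-time test come?
2. Are there nulls of this kind for which it must stay far away?

### 1.1 Contributions

1. **A near-optimal polynomial-time test.** For one stationary mean, our test attains (1) up to a squared logarithm and an additive term polynomial in the instance parameters (Theorem 4.1). For $k$ constraints it attains $\log(1/\alpha)/D_\eta(Q)$ up to $k$ times a squared logarithm, simultaneously for all $\eta>0$. To our knowledge, no polynomial-time test with a polylogarithmic loss was known, even for $k=1$.

2. **A computational lower bound.** For general $k$, polynomial-time tests lose more than any polylogarithmic factor unless $\mathsf{NP}\subseteq\mathsf{BPP}$ (Theorem 3.1). The likelihood-ratio test loses only a constant. The question of Sethi et al. therefore has a negative answer in general, once the lower-order term is required to be polynomial.

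3. **Control of local minima.** Lemma 4.3 bounds the constraint violation at any local minimum of a penalized problem in terms of the global optimum. It turns local search into an approximation algorithm for the non-convex projection (Proposition 4.2).

4. **Applications.** We obtain confidence sequences for stationary means, and a global guarantee for the worst-case expectation problem of Li et al. (2021).

### 1.2 Related Works

**Optimal sequential testing.** The rates for independent data are studied by Agrawal et al. (2025), Ram and Ramdas (2026), and Degenne and Serré (2026). Fields et al. (2025) treat a single Markovian null. The closest work is Sethi et al. (2026), whose threshold and benchmark we use. They propose a Pinsker-type surrogate for their statistic. It still contains an infimum over the null, and they leave its statistical loss open. Gyori and Paulin (2016) test stationary means using a bound on the spectral gap.

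**Non-convex projections in Markov models.** Li et al. (2021) maximize a stationary mean over a ball for $D_{\mathcal M}$, and prove convergence to a stationary point. For general non-rectangular uncertainty sets, policy evaluation is NP-hard (Wiesemann et al., 2013). The methods of Li et al. (2023) for such sets are either inefficient or incur an error that grows with the non-rectangularity.

Ariu et al. (2026) test discounted values with a generative model. They attain the optimal rate by an outer search over allocations of the divergence budget among rows, for which we know no bound polynomial in the number of states. Row-wise confidence sets, as in Kueffner et al. (2026), avoid this search, but giving each row the whole budget can inflate it by a factor $m$. Boone and Maillard (2025) prove hardness results for the regret lower bound in Markov decision processes.

**Borrowed techniques.** Halving a residual in logarithmically many phases is the pattern of greedy covering (Chvátal, 1979; Wolsey, 1982). Our passage from one constraint to $k$ uses the approachability argument of Blackwell (1956). The lower bound exploits the hardness of sparse solutions to linear systems, in the spirit of Amaldi and Kann (1998).

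**Paper organization.** Section 2 collects background. Section 3 states the lower bound, Section 4 presents the test, and Section 5 gives applications. The remaining proofs are in the appendices.

## 2 Preliminaries: Flows and Potentials

**Notation.** For irreducible $Q$, let $\theta_{xy}=\pi_xQ_{xy}$. An *edge* is a pair with $\theta_{xy}>0$, and $\theta_*$ is the least value of $\theta$ on edges. Let $t_{\rm hit}=\max_{x,y}\mathbb E_x[T_y]$, where $T_y=\inf\{t\ge1:X_t=y\}$. Then $t_{\rm hit}\ge1/\pi_*\ge m$, where $\pi_*=\min_x\pi_x$.

For a function $g$, let $\mathcal P(g)$ be the set of matrices having a stationary law $\mu$ with $\mu g\le0$. If $D_{\mathcal M}(Q,P)<\infty$, then $P$ is irreducible. By compactness and lower semicontinuity, $D_\eta(Q)\uparrow D_0(Q)$ as $\eta\downarrow0$.

**Circulations.** A circulation is a nonnegative matrix whose row sums equal its column sums. An example is $\theta$. If the row sums are positive, normalizing the rows gives a transition matrix whose stationary law is proportional to them. When circulations are added, each normalized row of the sum is a convex combination of the normalized rows of the summands.

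**Potentials.** Null models are described by nonnegative solutions of the Poisson inequality.

**Lemma 2.1.** *Let $P\in\mathcal P(g)$ be irreducible and $g\not\equiv0$. There are a state $z$ and a vector $h^*\ge0$ with*

$$g_z<0,\qquad h^*_z=0,\qquad g+Ph^*\le h^*.$$

We call $z$ a *root* of $P$.

*Proof.* Solve the Poisson equation $g-\mu g+Ph^*=h^*$, and shift $h^*$ so that its minimum is $0$. The inequality follows from $\mu g\le0$. On $Z=\{h^*=0\}$ it gives $g\le0$. If $g$ vanished on $Z$, then $Z$ would be closed under $P$. Irreducibility would give $Z=[m]$ and $g\equiv0$. ∎

Conversely, $g+Ph\le h$ for any vector $h$ implies $\mu g\le0$.

**Time-uniform concentration.** Let $N_{xy}(t)$ count the transitions $x\to y$ up to time $t$. Put $N_x(t)=\sum_yN_{xy}(t)$, and let $\widehat Q_t$ be the empirical transition matrix. Define

$$\beta_t=\lceil\log_2(1/\alpha)\rceil+m^2\lceil1+\log_2(1+t)\rceil,\qquad d_t=\beta_t/t.$$

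For every $P\in\mathcal M$ and every initial state,

$$\mathbb P_P\Big[\exists t:\ \sum_xN_x(t)\,\mathrm{KL}(\widehat Q_{t,x},P_x)\ge\beta_t\Big]\le\alpha.\tag{2}$$

This is proved, with a smaller threshold, in Sethi et al. (2026, Appendix B.3), following Jonsson et al. (2020) and Al Marjani et al. (2021).

Call $t$ *balanced* if $X_t=X_0$ and every state has been visited. Then $N_{xy}(t)/t$ is a circulation, $\widehat Q_t$ is irreducible, and the sum in (2) equals $tD_{\mathcal M}(\widehat Q_t,P)$.

**Efficiency.** A test is *polynomial-time* if it processes $t$ observations in time polynomial in $t$, $\log(1/\alpha)$ and the bit length of $(f_i)$. It may be randomized.

A limit $\alpha\to0$ at fixed $m$ can hide an exponential search in a lower-order term. We therefore ask for that term to be polynomial.

**Definition 2.2.** A family of $\alpha$-correct tests is *$\psi$-competitive* if there is a polynomial $p$ such that

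$$\mathbb E_Q[\tau_\alpha]\le\psi(n)\,\frac{\log(1/\alpha)}{D_\eta(Q)}+p(n),\qquad n=\max\{k,\ t_{\rm hit},\ 1/\eta,\ 1/D_\eta(Q)\},$$

for all $(f_i)$, all $\alpha$, all $\eta\in(0,1]$, all irreducible $Q$ with $D_\eta(Q)>0$, and all initial states.

## 3 Computational Lower Bound

**Theorem 3.1.** *Fix $\varepsilon\in(0,1)$ and let $\psi(n)=2^{(\log n)^{1-\varepsilon}}$. If a polynomial-time family of tests is $\psi$-competitive, then $\mathsf{NP}\subseteq\mathsf{BPP}$.*

**Proof sketch.** Let $Q$ move between a hub and leaves that represent Boolean variables. Giving a leaf much more stationary mass than the hub has a cost that is fixed up to a logarithm. Linear constraints force the heavy leaves to satisfy a monotone formula. Thus $D_\eta(Q)$ measures the size of a smallest satisfying assignment, and simulating a competitive test would approximate that size. Appendix A gives the proof.

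Two comments put the theorem in context.

*(a) The obstruction is computational.* The likelihood-ratio test of Sethi et al. (2026) is $O(1)$-competitive (Remark C.2).

*(b) It is not caused by slow mixing.* In the hard instances, every state moves to the hub with probability at least $1/3$.

## 4 Algorithm Design and Near-Optimality

Our main result concerns Algorithm 2 below. It covers two cases.

- **(a) Any $k$.** Fix $\eta\in(0,1]$, and put $\Delta=D_\eta(Q)$ and $\zeta=\eta$.
- **(b) One mean, with no slack.** Suppose $k=1$ and $f_1$ takes a negative value. Put $\Delta=D_0(Q)$ and $\zeta=\min\{|f_1(x)|:f_1(x)<0\}$.

**Theorem 4.1.** *Algorithm 2 is deterministic, polynomial-time and $\alpha$-correct. There are an absolute constant $K$ and a polynomial $p$ with the following property. In both cases, for every irreducible $Q$ with $\Delta>0$, every initial state and every $\alpha\in(0,1)$,*

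$$\mathbb E_Q[\tau_\alpha]\le Kk\Lambda^2\,\frac{\log(1/\alpha)}{\Delta}+p\big(\max\{k,t_{\rm hit},1/\zeta,1/\Delta\}\big),\qquad\Lambda=\log\frac{ek}{\zeta\min\{1,\Delta\}}.$$

The test is not given $\eta$, $\Delta$ or $t_{\rm hit}$. It has power one against every irreducible $Q\notin\mathcal P_0$, because then $D_\eta(Q)>0$ for small $\eta$. For the null "the stationary probability of a set is at most $u$", case (b) has $\zeta=u$.

### 4.1 Approximating the Projection

The test rests on the following subroutine. For $d\in(0,1/2]$ and $\zeta\in(0,1]$, put

$$J=\lceil\log_2(1/(d\zeta))\rceil,\qquad B(d,\zeta)=4000J^2d.$$

**Proposition 4.2.** *Algorithm 1 takes an irreducible $Q$, a function $g:[m]\to[-1,1]$, and $d,\zeta$, all rational. It runs in time polynomial in the input length, $1/\theta_*$, $1/d$ and $1/\zeta$, and does one of the following.*

1. *It reports* FAR. *In this case $D_{\mathcal M}(Q,P)>d$ for every $P\in\mathcal P(g)$.*
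2. *It returns an irreducible $P$ with $D_{\mathcal M}(Q,P)\le B(d,\zeta)$, whose stationary law satisfies $\mu g\le\zeta$. If $g$ takes no value in $(-\zeta,0)$, then $\mu g\le0$.*

The algorithm guesses a root $z$ and modifies $Q$ in two ways. It *tilts* transition probabilities, and it *restarts* the chain at $z$. Set

$$\sigma=\frac1{64J},\qquad\Gamma=\lceil\max\{1/\theta_*,1/d,1/\zeta,1/\sigma\}\rceil,\qquad M=\Gamma^{10}.$$

A *configuration* assigns to each edge a tilt $\rho_{xy}\in[\frac12,\frac32]$ and an integer $j_{xy}\ge0$, subject to $\sum_yQ_{xy}\rho_{xy}=1$. Define

$$s_{xy}=(1+d)^{-1}(1+1/M)^{-j_{xy}},\qquad R_{xy}=Q_{xy}\rho_{xy}s_{xy},$$

with $R=0$ off the edges. The configuration describes the chain $\widetilde P$ that follows $R$ and sends the missing mass of each row to $z$. Its *cost* is

$$C=\sum_{x,y}\theta_{xy}\Big(d+\frac{j_{xy}}M+\frac{(\rho_{xy}-1)^2}\sigma\Big).$$

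Tilts are deliberately overcharged by the factor $1/\sigma$. Since $\log(1+w)\ge w-w^2$ for $w\ge-\frac12$,

$$D_{\mathcal M}(Q,\widetilde P)\le-\sum_{x,y}\theta_{xy}\log(\rho_{xy}s_{xy})\le C.\tag{3}$$

Let $R^\circ$ be $R$ with column $z$ set to zero, and let $h=(I-R^\circ)^{-1}g$. Then $h_z$ is the expected sum of $g$ over one excursion of $\widetilde P$ from $z$. We want it to be nonpositive. For $L>0$, the penalized objective is

$$F_L=C+\pi_zh_z/L.$$

There are two kinds of *move*:

- A *restart move* increases one $j_{xy}$ by $1$.
- A *tilt move* transfers mass $1/M$ between two entries of a row of $(Q_{xy}\rho_{xy})$, provided the tilts stay in $[\frac12,\frac32]$.

A configuration is *$L$-stable* if no move lowers $F_L$ by at least $M^{-2}$.

> **Algorithm 1: Project$(Q,g,d,\zeta)$**
>
> 1. If $\pi g\le0$, return $Q$.
> 2. For each $z$ with $g_z<0$:
>    - Start from $\rho\equiv1$, $j\equiv0$.
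>    - For $i=0,\dots,J-1$, set $L=2^{-i}/d$. While $h_z>0$, $F_L\le B(d,\zeta)$, and some move lowers $F_L$ by at least $M^{-2}$, make such a move.
>    - If $C+\pi_zh_z^+/\zeta\le B(d,\zeta)$, put $w=h_z^+/(h_z^++\zeta)$. Return $\widetilde P$ with row $z$ replaced by $(1-w)\widetilde P_z+w\delta_z$.
> 3. Report FAR.

The next lemma explains why non-convexity does little harm.

**Lemma 4.3 (Local minima).** *Suppose $P^*\in\mathcal P(g)$ has $D_{\mathcal M}(Q,P^*)\le d$ and root $z$. Let $L\ge\zeta$. Every $L$-stable configuration for this $z$ with $h_z>0$ satisfies*

$$\frac{\pi_zh_z}L\le\frac{18d}\sigma+64\sigma C.$$

**Proof sketch.** We compare $h$ with the potential $h^*$ of the unknown $P^*$. Since $h^*\ge0$, adding our restarts to $P^*$ keeps it in the null. A rescaling of $(h-h^*)^+$ is bounded, and it is nearly subharmonic up to the cost of $P^*$ and a variance term. A small convex correction absorbs the variance. The price of this correction is the variation of the rescaling along edges. Because $\theta$ is a circulation, that variation is at most $C$.

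The left side of the lemma is exactly the increase in $F_L$ when $L$ is halved. Each phase therefore multiplies the objective by at most $1+1/J$ and adds $O(Jd)$. After $J$ phases it is $O(J^2d)$. Appendix B contains both proofs.

### 4.2 The Sequential Test

For $k=1$, the test rejects when Project reports FAR. For larger $k$, it searches for a convex combination of the constraints on which this happens.

> **Algorithm 2: Polynomial-time sequential test**
>
> At each balanced time $t$ with $d_t\le1/2$, and for each $\delta\in\{1,\frac12,\frac14,\dots\}$ with $\delta\ge1/t$, set $S=0\in\mathbb R^k$. Repeat the following $8k/\delta^2$ times.
>
> 1. Put $w=S^+/\|S^+\|_1$, or take $w$ uniform if $S^+=0$.
> 2. Run Project$(\widehat Q_t,\sum_iw_if_i,d_t,\delta/4)$. If it reports FAR, stop and reject.
> 3. Otherwise let $\mu$ be the stationary law of the returned matrix. Round each $\mu f_i$ down to a multiple $v_i$ of $\delta/4$, and add $v_i-\delta/4$ to $S_i$.

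Theorem 4.1 is proved in Appendix C.

## 5 Applications

### 5.1 Worst-Case Expectations

For rational $\varphi:[m]\to[0,1]$, let

$$V_Q(r)=\sup\{\mu\varphi:\ \mu\text{ is the stationary law of }P,\ D_{\mathcal M}(Q,P)\le r\}.$$

This is the distributionally robust predictor of Li et al. (2021). A stationary point of the maximization only bounds $V_Q(r)$ from below, whereas statistical validity requires a bound from above.

**Corollary 5.1.** *Let $r\in(0,1/2]$ and $1/\eta\in\mathbb N$. In time polynomial in the input length, $1/\theta_*$, $1/r$ and $1/\eta$, one can compute $v$ with*

$$V_Q(r)\le v\le V_Q(B(r,\eta))+2\eta.$$

*Proof.* Run Project$(Q,u-\varphi,r,\eta)$ for $u=0,\eta,\dots,1$. Let $u^*$ be the largest $u$ for which a matrix is returned; $u=0$ always qualifies. Put $v=u^*+\eta$. Either $u^*=1$ or the call at $v$ reported FAR, so $V_Q(r)\le v$. The matrix returned at $u^*$ has $\mu\varphi\ge u^*-\eta$, which gives the upper bound. ∎

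### 5.2 Confidence Sequences for MCMC and Policy Evaluation

Let $\varphi$ be an MCMC observable, or the reward along the trajectory of a fixed policy. At each balanced time with $d_t\le1/2$, let $U_t$ be the output of Corollary 5.1 for $\widehat Q_t$, $r=d_t$ and $\eta=1/t$.

**Corollary 5.2.** *For every irreducible $Q$, with probability at least $1-\alpha$, we have $\pi\varphi\le U_t$ at all these times. Each $U_t$ is computed in polynomial time, and*

$$U_t\le V_{\widehat Q_t}\big(O(d_t\log^2t)\big)+2/t.$$

*Proof.* By (2), with probability at least $1-\alpha$ we have $D_{\mathcal M}(\widehat Q_t,Q)\le d_t$ at all balanced times. Apply Corollary 5.1. ∎

Thus $U_t$ is at least as tight as the exact likelihood-ratio bound with a threshold larger by a factor $O(\log^2t)$, up to $2/t$. Lower bounds follow by using $1-\varphi$.

## 6 Discussion and Future Works

The number of constraints governs the computational difficulty of testing stationary means. A bounded number costs at most a squared logarithm. An unbounded number can cost an almost polynomial factor. For independent data, all these nulls lead to convex programs.

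Several questions remain open. We do not know whether a constant factor, or exact optimality, is achievable for one mean. For many constraints, a gap separates the upper bound from Theorem 3.1, and our benchmark is $D_\eta$ rather than $D_0$. The polynomials here have high degree, and we have not evaluated the method numerically. Finally, Lemma 4.3 uses conservation of the observed flow, so it does not cover arbitrary sampling weights from a generative model.

## A Proof of the Result in Section 3

Consider a monotone formula $\bigwedge_i\bigvee_{j\in G_i}\bigwedge_{v\in T_j}x_v$ of size $N$, with $\ell$ variables, $q$ terms $T_j$, and all $G_i,T_j$ non-empty. Let $\mathrm{opt}$ be the least number of true variables in a satisfying assignment.

Dinur and Safra (2004) proved the following. For every $\varepsilon'>0$, given such a formula and an integer $r\ge1$, it is NP-hard to distinguish $\mathrm{opt}\le r$ from $\mathrm{opt}>Gr$, where $G=\lfloor2^{(\log N)^{1-\varepsilon'}}\rfloor$. We take $\varepsilon'=\varepsilon/2$. We may assume $Gr\le\ell$, since otherwise the second case is impossible.

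**The instance.** The states are a hub $0$, the variables and the terms, so $m=1+\ell+q$. Put $Q_{0v}=1/(3\ell)$ for each variable and $Q_{0j}=1/(3\ell q)$ for each term, and put the remaining mass on $Q_{00}$. Every other state moves to the hub. Thus $\pi_0\ge1/2$ and $\pi_v\ge1/(6\ell)$.

Let $\eta=1/(8m^2)$. The null consists of the constraints

$$\mu_j\le\mu_v\quad(v\in T_j),\qquad\sum_{j\in G_i}\mu_j\ge\frac1m\quad\text{for all }i,\qquad\mu_0\le\eta.$$

Each has the form $\mu f\le0$ with $|f|\le1$.

**A lower bound on $D_\eta$.** Let $P\in\mathcal P_\eta$ have stationary law $\mu$ satisfying the relaxed constraints. Every $G_i$ contains a term with $\mu_j\ge(1/m-\eta)/m\ge7\eta$. The variables of that term have $\mu_v\ge6\eta$. Since $\mu_vP_{v0}\le\mu_0\le2\eta$, each of them has $\mathrm{KL}(Q_v,P_v)\ge\log3>1$. These variables satisfy the formula, so

$$D_\eta(Q)\ge\frac{\mathrm{opt}}{6\ell}.\tag{4}$$

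Also $k\le N^{O(1)}$ and $t_{\rm hit}=O(\ell q)$. Hence the parameter $n$ of Definition 2.2 is at most some $n_0=N^{O(1)}$.

**A nearby null model.** Take a satisfying assignment with $\mathrm{opt}$ true variables. *Select* these variables and the terms they satisfy. For a selected state $x$, put $P_{x0}=\eta Q_{0x}$ and $P_{xx}=1-P_{x0}$. Keep the other rows of $Q$.

Then $\mu_x/\mu_0$ equals $1/\eta$ on selected states and $Q_{0x}$ on the other leaves. It follows that $\mu_0\le\eta$, that selected states have mass at least $1/m$, and that $\mu_j\le\mu_v$ whenever $v\in T_j$. So $P\in\mathcal P_0$.

Each selected row has divergence at most $\log(24m^4)$. Started at the hub, $Q$ visits a leaf $x$ at most $TQ_{0x}$ times in expectation during $T$ steps. The divergence between the laws of the first $T$ transitions under $Q$ and $P$ is therefore at most

$$T\,\frac{\mathrm{opt}+1}{3\ell}\log(24m^4)\le\frac{T\,\mathrm{opt}}{\ell}\log(24m^4).\tag{5}$$

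**The reduction.** Assume without loss of generality that $p$ is nondecreasing. Put $\bar\psi=\lceil\psi(n_0)\rceil$, $a=\max\{8,\lceil p(n_0)\rceil\}$ and $\alpha=2^{-a}$. Simulate the test on $Q$, started at the hub, for

$$T=\lfloor48\ell\bar\psi a/(Gr)\rfloor$$

steps. This takes randomized polynomial time.

If $\mathrm{opt}>Gr$, then (4) gives $\mathbb E_Q[\tau_\alpha]\le12\ell\bar\psi a/(Gr)$. By Markov's inequality, the test stops by time $T$ with probability at least $3/4$.

If $\mathrm{opt}\le r$, apply data processing to the event $\{\tau_\alpha\le T\}$, which has probability at most $\alpha$ under $P$. With (5), this gives

$$\mathbb P_Q[\tau_\alpha\le T]\,a\log2-\log2\le\frac{48\bar\psi a\log(24m^4)}{G}.$$

For large $N$ we have $G\ge560\bar\psi\log(24m^4)$, so the probability is at most $1/4$. The simulation distinguishes the two cases. ∎

## B Proofs of the Results in Section 4.1

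Fix $z$, a configuration, and $L\ge\zeta$. Let $\xi$ be $\pi_z$ times row $z$ of $(I-R^\circ)^{-1}$. All its entries are positive, $\pi_zh_z=\sum_x\xi_xg_x$, and

$$\xi_z=\pi_z,\qquad\sum_x\xi_xR_{xy}=\xi_y\quad(y\ne z),\qquad\sum_x\xi_xR_{xz}\le\xi_z.\tag{6}$$

The inequality follows by summing the equalities, since $R$ is substochastic. Define

$$\lambda_x=\frac{\xi_x}{\pi_xL},\qquad H_{xy}=\lambda_xs_{xy}h_y\quad(y\ne z),\qquad H_{xz}=0.$$

For a function on edges, $\langle\cdot\rangle_x$ denotes its average over $y\sim Q_x$. By the definition of $h$,

$$\lambda_x(h_x-g_x)=\langle\rho H\rangle_x.\tag{7}$$

### B.1 Consequences of Stability

**Lemma B.1.** *A move changes $C$ by at most $d$. An $L$-stable configuration has the following two properties.*

- **(S1)** *$\rho_{xy}H_{xy}\le2$ on every edge.*
- **(S2)** *For every $x$, and every $\rho'$ with values in $[\frac34,\frac54]$ and $\langle\rho'\rangle_x=1$,*

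$$\langle\rho H+(\rho-1)^2/\sigma\rangle_x\le\langle\rho'H+(\rho'-1)^2/\sigma\rangle_x+d.$$

*Proof.* Note that $\Gamma\ge64$. A move changes $C$ by at most $2\Gamma/M+2\Gamma^2/M^2\le d$.

The row sums of $R$ are at most $1/(1+d)$. Hence $\|(I-R^\circ)^{-1}\|_\infty$, $\|h\|_\infty$ and $\xi_x$ are at most $2/d$. A move in row $x$ changes that row of $R^\circ$ by a vector $e$ with $\|e\|_1\le2/M$. If $h'$ is the new potential, the resolvent identity gives

$$\pi_z(h'_z-h_z)=\xi_x\,e\cdot h',\qquad\|h'-h\|_\infty\le\frac8{Md^2}.$$

So $\pi_zh_z/L$ changes by $\pi_x\lambda_x\,e\cdot h$, up to an error of at most $32/(M^2d^3\zeta)\le\Gamma^5/M^2$.

If $\rho_{xy}H_{xy}>2$, the restart move on that edge changes $F_L$ by at most

$$\theta_{xy}\Big(\frac1M-\frac2{M+1}\Big)+\frac{\Gamma^5}{M^2}\le-\frac1{2\Gamma M}+\frac{\Gamma^5}{M^2}\le-\frac1{M^2}.$$

This contradicts stability and proves (S1).

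For (S2), put $G_y=H_{xy}+2(\rho_{xy}-1)/\sigma$. A tilt move from $y$ to $y'$ changes $F_L$ by at most

$$\frac{\pi_x}M(G_{y'}-G_y)+\frac{2\Gamma^2+\Gamma^5}{M^2}.$$

If the move is permitted, stability therefore gives $G_y-G_{y'}\le2\Gamma^6/M\le d$.

The move is permitted whenever $\rho_{xy}>\rho'_y$ and $\rho_{xy'}<\rho'_{y'}$, because it changes tilts by at most $\Gamma/M\le1/4$. Passing from $(Q_{xy}\rho_{xy})_y$ to $(Q_{xy}\rho'_y)_y$ transfers total mass at most $1$ between such pairs. Hence $\langle(\rho-\rho')G\rangle_x\le d$, and (S2) follows by convexity of the square. ∎

### B.2 Proof of Lemma 4.3

Let $h^*$ be given by Lemma 2.1, and put $\kappa_x=\mathrm{KL}(Q_x,P^*_x)$. Define

$$u=(h-h^*)^+,\qquad b_x=\lambda_xu_x.$$

In particular, $b_z=h_z/L$. On edges with $y\ne z$, put

$$A_{xy}=\lambda_xs_{xy}\min\{h_y^+,h_y^*\},\qquad U_{xy}=\lambda_xs_{xy}u_y,\qquad c_{xy}=\rho_{xy}U_{xy}.$$

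Set all three to zero on other pairs. Since $h^*\ge0$, we have $A+U=H^+$ on edges. By (S1), $A,U\in[0,4]$ and $c\in[0,2]$.

**Step 1: a one-step inequality.** We claim that every $x$ satisfies $b_x\le2$ and

$$b_x\le\langle c\rangle_x+2\sigma\langle(c-b_x)^2\rangle_x+\frac{8\kappa_x}\sigma+d.\tag{8}$$

This is immediate if $b_x=0$. Suppose $b_x>0$, and drop the subscript $x$. Write $P^*A=\sum_yP^*_{xy}A_{xy}$. Since $0\le A_{xy}\le\lambda_xh_y^*$, Lemma 2.1 gives $\lambda_x(h_x^*-g_x)\ge P^*A$. Subtracting this from (7),

$$b\le\langle\rho H\rangle-P^*A.\tag{9}$$

In particular, $b\le2$. Put

$$V=\langle(A-\langle A\rangle)^2\rangle,\qquad W=\langle(\rho-1)^2\rangle,\qquad Y=\langle(U-b)^2\rangle.$$

Apply (S2) with $\rho'=1-\frac\sigma2(A-\langle A\rangle)$. Using $H\le A+U$, we obtain

$$\langle\rho H\rangle\le\langle A\rangle-\frac{\sigma V}4+\langle\rho'U\rangle-\frac W\sigma+d.\tag{10}$$

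Next, every positive function $\phi$ satisfies

$$\langle\log\phi\rangle\le\kappa+\log P^*\phi\le\kappa+P^*\phi-1.$$

Take $\phi=1+\frac\sigma8(A-\langle A\rangle)$ and use $\log(1+w)\ge w-w^2$. This gives

$$\langle A\rangle-P^*A\le\frac{8\kappa}\sigma+\frac{\sigma V}8.\tag{11}$$

Both $\rho$ and $\rho'$ have mean one. By Cauchy–Schwarz,

$$\langle\rho'U\rangle-\langle c\rangle=\langle(\rho'-\rho)(U-b)\rangle\le\frac\sigma2\sqrt{VY}+\sqrt{WY}\le\frac{\sigma V}8+\frac W{2\sigma}+\sigma Y.\tag{12}$$

Adding (9)–(12), the terms in $V$ cancel:

$$b\le\langle c\rangle+\sigma Y-\frac W{2\sigma}+\frac{8\kappa}\sigma+d.$$

Finally, $U-b=(c-b)+(1-\rho)U$, so $Y\le2\langle(c-b)^2\rangle+32W$. Since $32\sigma\le1/(2\sigma)$, this proves (8).

**Step 2: a convex correction.** Let $\Phi(b)=b+4\sigma b^2$, so that $1\le\Phi'\le2$ on $[0,2]$. By (8),

$$\langle\Phi(c)\rangle_x-\Phi(b_x)=\Phi'(b_x)(\langle c\rangle_x-b_x)+4\sigma\langle(c-b_x)^2\rangle_x\ge-\frac{16\kappa_x}\sigma-2d.$$

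Multiply by $\pi_x$ and sum. Since $\sum_x\pi_x\kappa_x\le d$,

$$\sum_{x,y}\theta_{xy}\Phi(c_{xy})-\sum_y\pi_y\Phi(b_y)\ge-\frac{18d}\sigma.\tag{13}$$

On edges, put $\nu_{xy}=\lambda_x\rho_{xy}s_{xy}/\lambda_y$. Then $\theta_{xy}\nu_{xy}=\pi_y\xi_xR_{xy}/\xi_y$. By (6),

$$\sum_x\theta_{xy}\nu_{xy}=\pi_y\quad(y\ne z),\qquad\sum_x\theta_{xz}\nu_{xz}\le\pi_z.\tag{14}$$

For $y\ne z$ we have $c_{xy}=\nu_{xy}b_y$. Also $\sum_x\theta_{xy}=\pi_y$. Thus $c_{xy}$ has mean $b_y$ under the weights $\theta_{xy}/\pi_y$, and the contribution of $y$ to the left side of (13) is exactly $4\sigma\sum_x\theta_{xy}(c_{xy}-b_y)^2$. The contribution of $z$ is $-\pi_z\Phi(b_z)\le-\pi_zh_z/L$. Therefore

$$\frac{\pi_zh_z}L\le\frac{18d}\sigma+4\sigma\sum_{y\ne z}\sum_x\theta_{xy}(c_{xy}-b_y)^2.\tag{15}$$

**Step 3: conservation of flow.** For $y\ne z$, both $c_{xy}$ and $b_y$ lie in $[0,2]$. Hence

$$(c_{xy}-b_y)^2=(\sqrt{c_{xy}}+\sqrt{b_y})^2\,b_y\,(\sqrt{\nu_{xy}}-1)^2\le16(\nu_{xy}-1-\log\nu_{xy}),$$

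where we used $\log\nu\le2(\sqrt\nu-1)$. The right side is nonnegative on every edge, so we may sum it over all edges.

By (14), $\sum\theta_{xy}(\nu_{xy}-1)\le0$. Since $\theta$ is a circulation, $\sum\theta_{xy}(\log\lambda_x-\log\lambda_y)=0$. Together with (3), these give

$$\sum_{x,y}\theta_{xy}(\nu_{xy}-1-\log\nu_{xy})\le-\sum_{x,y}\theta_{xy}\log(\rho_{xy}s_{xy})\le C.$$

Substituting in (15) proves the lemma. ∎

### B.3 Proof of Proposition 4.2

Write $B=B(d,\zeta)$ and $L_i=2^{-i}/d$. Then $L_i>\zeta$ for $i<J$, and $L_J\le\zeta$.

**Running time.** Before every move we have $0<F_L\le B$, and the move lowers $F_L$ by at least $M^{-2}$. So each phase has at most $BM^2+1$ moves. In particular, all $j_{xy}$ are polynomially bounded, and all numbers have polynomial bit length. There are polynomially many candidate moves, and each is evaluated by solving a rational linear system.

**The returned matrix.** If the algorithm returns $Q$, there is nothing to prove. Otherwise $P$ is positive on all edges, and hence irreducible. By (3),

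$$D_{\mathcal M}(Q,P)\le C+\pi_z\log\frac1{1-w}\le C+\frac{\pi_zh_z^+}\zeta\le B.$$

The expected sum of $g$ over an excursion of $P$ from $z$ is

$$wg_z+(1-w)h_z\le w(g_z+\zeta).$$

This is at most $\zeta$, and it is at most $0$ if $g_z\le-\zeta$. Dividing by the expected excursion length, which is at least $1$, gives the claims about $\mu g$.

**The report FAR.** Suppose $\pi g>0$ and some $P^*\in\mathcal P(g)$ has $D_{\mathcal M}(Q,P^*)\le d$. We show that the iteration for a root $z$ of $P^*$ returns a matrix.

Let $F^{(i)}$ be the value of $F_{L_i}$ after $i$ phases. Initially $C=d$. Also $R\le Q$, which implies $\xi\le\pi$. Hence $F^{(0)}\le2d$.

Suppose $h_z$ stays positive during phase $i$, and $F^{(i)}\le B$. The phase then ends in an $L_i$-stable configuration with $C\le F_{L_i}\le F^{(i)}$. Halving $L$ adds $\pi_zh_z/L_i$ to the objective. By Lemma 4.3,

$$F^{(i+1)}\le(1+1/J)F^{(i)}+1152Jd.$$

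By induction, as long as $h_z$ stays positive,

$$F^{(i)}\le e(2+1152J^2)d\le B-d\qquad(i\le J).$$

If $h_z$ is positive to the end, then $C+\pi_zh_z/\zeta\le F^{(J)}\le B$. Otherwise, consider the first configuration with $h_z\le0$. It is either the initial one or is one move away from a configuration with $C\le B-d$. So it has $C\le B$ by Lemma B.1, and no further move is made. In both cases a matrix is returned. ∎

## C Proof of Theorem 4.1

### C.1 Correctness and Running Time

Let $P\in\mathcal P_0$ generate the data. Then $P\in\mathcal P(\sum_iw_if_i)$ for every probability vector $w$. A report FAR at time $t$ therefore implies $tD_{\mathcal M}(\widehat Q_t,P)>\beta_t$. By (2), this ever happens with probability at most $\alpha$.

Every call to Project has $\theta_*\ge1/t$, $d_t\ge1/t$ and tolerance at least $1/(4t)$. Rounding keeps $S$, and hence $w$, of polynomial bit length. So the test is polynomial-time.

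### C.2 What Failure to Reject Implies

Suppose that the loop for $\delta$ finishes at time $t$ without a report FAR. We claim that

$$D_\delta(\widehat Q_t)\le(k+1)B(d_t,\delta/4).\tag{16}$$

Each increment $I=v-(\delta/4)\mathbf 1$ satisfies $w\cdot I\le0$ and $\|I\|_2^2\le2k$. Hence

$$\|(S+I)^+\|_2^2\le\|S^++I\|_2^2\le\|S^+\|_2^2+2k.$$

After $r=8k/\delta^2$ rounds, $S_i/r\le\delta/2$ for all $i$. Allowing for the rounding and the shift, the average $\bar\mu$ of the returned stationary laws has $\bar\mu f_i\le\delta$ for all $i$.

By Carathéodory's theorem, the vector $(\bar\mu f_i)_i$ is also obtained from a convex combination of at most $k+1$ of these laws. Take the same combination of their circulations. The resulting matrix lies in $\mathcal P_\delta$, and each of its rows is a convex combination of rows of these at most $k+1$ matrices. By convexity, its divergence from $\widehat Q_t$ is at most the sum of theirs. This proves (16).

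In case (b), if $\delta\le\zeta$, the first returned matrix already lies in $\mathcal P_0$. So in that case

$$D_0(\widehat Q_t)\le B(d_t,\delta/4).\tag{17}$$

### C.3 Stability of the Projection

Put $n=\max\{k,t_{\rm hit},1/\zeta,1/\Delta\}$. Let $\mathcal G_t$ be the event that $|N_{xy}(t)/t-\theta_{xy}|\le\epsilon$ for all $x,y$.

**Lemma C.1.** *There is $\epsilon\le\pi_*/(4m)$, with $1/\epsilon$ bounded by a fixed polynomial in $n$, such that the following holds on $\mathcal G_t$ at balanced times. In case (a), $D_{\eta/2}(\widehat Q_t)\ge\Delta/4$. In case (b), $D_0(\widehat Q_t)\ge\Delta/4$.*

*Proof.* Write $\widehat Q,\widehat\pi,\widehat\theta$ for the empirical quantities. On $\mathcal G_t$ we have $\widehat\pi\ge\pi/2$, and the entries of $\widehat Q$ and $Q$ differ by at most $\epsilon'=4m\epsilon/\pi_*\le1$.

*Transferring a model from $\widehat Q$ to $Q$.* Let $\gamma\in(0,\frac12]$, and let $\widehat P$ have stationary law $\widehat\mu$. Let $P$ be the matrix obtained from the circulation

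$$\widehat\mu_x\widehat P_{xy}+\gamma\widehat\theta_{xy}+\gamma^2\theta_{xy}.$$

Its stationary law is proportional to $\widehat\mu+\gamma\widehat\pi+\gamma^2\pi$. Each row $P_x$ dominates $(1+2\gamma)^{-1}$ times a convex combination of $\widehat P_x$ and $\widehat Q_x$. So

$$\mathrm{KL}(\widehat Q_x,P_x)\le\mathrm{KL}(\widehat Q_x,\widehat P_x)+2\gamma.$$

Also $Q_{xy}\le A_0P_{xy}$, where $A_0=2/(\gamma^2\pi_*)$. Write each divergence as a sum of terms $a\log(a/b)-a+b$, whose derivative in $a$ is $\log(a/b)$. Moving $a$ from $\widehat Q_{xy}$ to $Q_{xy}$, with $b=P_{xy}$, increases such a term by at most $\epsilon'\log A_0$ if $a$ increases. If $a$ decreases, the term increases by at most $\int_0^{\epsilon'}\log(1/s)\,ds\le2\sqrt{\epsilon'}$.

Choose $\epsilon$, inverse polynomial in $n$ and $1/\gamma$, so that $m(\epsilon'\log A_0+2\sqrt{\epsilon'})\le\gamma$. Since $\pi\le2\widehat\pi$,

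$$D_{\mathcal M}(Q,P)\le2D_{\mathcal M}(\widehat Q,\widehat P)+3\gamma.\tag{18}$$

*Case (a).* Take $\gamma=\min\{\eta/4,\Delta/6\}$. If $\widehat\mu f_i\le\eta/2$ for all $i$, then $P\in\mathcal P_\eta$. So (18) gives $\Delta\le2D_{\eta/2}(\widehat Q)+\Delta/2$.

*Case (b).* Take $P'\in\mathcal P_0$ with $D_{\mathcal M}(\widehat Q,P')<\infty$, and let $z$ be a root of $P'$. Put $\epsilon_1=\min\{1,\Delta\}/14$.

First restart $P'$ at $z$ with probability $\epsilon_1$ at every step. The inequality of Lemma 2.1 persists, so the chain stays in the null. Its stationary mass at $z$ is now at least $\epsilon_1$, and its divergence from $\widehat Q$ has grown by at most $2\epsilon_1$.

Next add a loop of weight $\epsilon_1^2$ at $z$ to its stationary circulation. This increases the divergence by at most $\epsilon_1$. The resulting matrix $\widehat P$ has $\widehat\mu f_1\le-\epsilon_1^2\zeta/2$.

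With $\gamma=\epsilon_1^2\zeta/4$, the transferred matrix $P$ lies in $\mathcal P_0$. So (18) gives

$$\Delta\le2D_{\mathcal M}(\widehat Q,P')+7\epsilon_1\le2D_{\mathcal M}(\widehat Q,P')+\Delta/2.$$

Take the infimum over $P'$. ∎

### C.4 The Expected Stopping Time

**A bound on $\Delta$.** In case (a), choose a law $\nu$ with $\nu f_i\le0$ for all $i$. In case (b), take $\nu=\delta_z$ with $f_1(z)<0$. The circulation

$$(1-\zeta/2)\,\mathrm{diag}(\nu)+(\zeta/2)\theta$$

gives a matrix in $\mathcal P_\eta$ in case (a), and in $\mathcal P_0$ in case (b). If $\mu$ is its stationary law, Jensen's inequality gives

$$\Delta\le\sum_x\pi_x\log\frac{2\mu_x}{\zeta\pi_x}\le\log\frac2\zeta\le\Lambda.$$

**Rejection on the good event.** Choose a power of two $\delta\in(\zeta/4,\zeta/2]$. Put $\bar d=c_0\Delta/(k\Lambda^2)$ for a small absolute constant $c_0$. Then $\bar d\le1/2$.

The function $d\mapsto d\log^2(32/(d\zeta))$ is increasing on $(0,\frac12]$, and its logarithmic factor at $\bar d$ satisfies $\log(32/(\bar d\zeta))\le3\Lambda+\log(32/c_0)$. So for small enough $c_0$,

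$$(k+1)B(d,\delta/4)<\Delta/4\qquad\text{for all }d\le\bar d.$$

By the definition of $\beta_t$, there is

$$t_0=O\big(\log(1/\alpha)/\bar d\big)+\mathrm{poly}(n)$$

such that $d_t\le\bar d$, $\delta\ge1/t$ and $t\ge4t_{\rm hit}/\epsilon$ for all $t\ge t_0$. Compare (16) or (17) with Lemma C.1. The test must stop by any balanced time $t\ge t_0$ at which $\mathcal G_t$ holds.

**Concentration.** Fix $x,y$ and put $\phi(v)=\mathbb 1\{v=x\}Q_{xy}-\theta_{xy}$. Summing $\phi$ until a fixed state is hit gives a solution of $\omega-Q\omega=\phi$ with $\|\omega\|_\infty\le t_{\rm hit}$. Thus $N_{xy}(t)-t\theta_{xy}$ equals $\omega(X_0)-\omega(X_t)$ plus a martingale with increments bounded by $3t_{\rm hit}$. Azuma's inequality gives

$$\mathbb P_Q[\mathcal G_t^c]\le2m^2\exp\Big(-\frac{\epsilon^2t}{72t_{\rm hit}^2}\Big)\qquad(t\ge t_0).$$

Suppose $t\ge t_0$ and $\mathcal G_s$ holds for all $s\ge t$. Every state has then been visited by time $t$. Moreover,

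$$N_x(2t)-N_x(t)\ge t(\pi_x-3m\epsilon)>0\qquad\text{for every }x.$$

So some time in $[t,2t)$ is balanced, and the test has stopped by then. Consequently,

$$\mathbb P_Q[\tau_\alpha>2t]\le\sum_{s\ge t}\mathbb P_Q[\mathcal G_s^c].$$

Summing over $t\ge t_0$ gives $\mathbb E_Q[\tau_\alpha]\le2t_0+\mathrm{poly}(n)$, which is the bound of Theorem 4.1. ∎

**Remark C.2.** The test of Sethi et al. (2026) has stopped by any balanced time with $D_0(\widehat Q_t)\ge d_t$. Since $D_0\ge D_{\eta/2}$, Lemma C.1 shows that this holds on $\mathcal G_t$ once $d_t\le\Delta/4$. The same concentration argument gives $\mathbb E_Q[\tau_\alpha]\le O(\log(1/\alpha)/\Delta)+\mathrm{poly}(n)$. That test is therefore $O(1)$-competitive.
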